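\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,tabularx,booktabs,tikz}
\usepackage[authoryear]{natbib}\setcitestyle{square}
\usepackage[margin=1.25in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\Re{\mathbf{R}}
\def\E{\mathbf{E}}
\def\Pr{\mathbf{Pr}}
\def\ep{\varepsilon}
\newcommand{\AB}{\mathrm{AB}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}

\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Anything goes for paired valuations]{Anything Goes for Paired Valuations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\cite{ET} show that an expected utility agent with CRRA utility and symmetric noise can produce any pair of positive mean valuations, and any sign probability in $(0,1)$, in a paired valuation test of the common ratio effect. We give a short, self-contained proof. Both statements come from one family of errors, made of a uniform random variable and its rotation. The same idea shows that the two means and the sign probability can be prescribed simultaneously, using errors that have a joint density.
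\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The common ratio effect of \cite{allais} is one of the standard objections to expected utility theory. Since experimental responses are noisy, the force of the objection depends on what the theory still predicts once noise is allowed.

Suppose that we ask an agent two questions. What sure payment is as good as receiving $y$ with probability $p$? And what payment, received with probability $r$, is as good as receiving $y$ with probability $rp$? Without noise, expected utility requires the two answers to agree. \cite{MNOSS} (MNOSS) test this prediction on noisy data in two ways. Their mean test compares the average answers, and their sign test looks at how often the first answer exceeds the second.

\cite{ET} (ET) prove an ``anything goes'' result for these tests. Their Proposition~1 says that CRRA utility, with symmetric errors whose distributions agree up to scale, can generate any two positive means, and also any sign probability in $(0,1)$. This is the central result in their critique of valuation tests, and the subject of our paper. Their results on paired choices do not depend on it, and we do not revisit them.\footnote{For a related observation, see Example~1 of \cite{OSSW}, who obtain arbitrary pairs of choice and valuation probabilities from noise that has mean zero but need not be symmetric.}

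ET use a different construction for each test. For the means, they take two-point errors. For the sign, which occupies most of their proof, they splice together two independent uniform variables with nested supports, and compute the distribution function of the result to confirm that it is uniform. This gives the probabilities above $1/2$. They exchange the roles of the errors to get those below $1/2$, and use independent errors for $1/2$ itself.

We use a single construction. Draw a point uniformly from an interval, join the ends of the interval to form a circle, and rotate the point forward by a fraction $q$ of a full turn. The new point is again uniform. It is smaller than the old one exactly when the rotation carries it across the join, which has probability $q$. This settles the sign test for every $q$, and rescaling the same two variables settles the mean test. Table~\ref{table:summary} compares the arguments.

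\begin{table}[ht]
\footnotesize
\centering
\begin{tabularx}{\textwidth}{l >{\centering\arraybackslash}X >{\centering\arraybackslash}X}
\toprule
 & ET & This paper \\
\midrule
Errors for the sign test & Spliced from two independent uniforms & One uniform and its rotation \\ \addlinespace
Errors for the mean test & Two-point & The same pair, rescaled \\ \addlinespace
Uniformity of marginals & Distribution function, by conditioning and cases & Translations preserve length \\ \addlinespace
Sign probability $q$ & $q>1/2$, $q<1/2$, $q=1/2$ & All $q$ at once \\
\bottomrule
\end{tabularx}
\medskip
\caption{Summary of the two proofs}\label{table:summary}
\end{table}

Both ingredients have precedents. The rotation is a familiar coupling, a ``shuffle of Min'' in the sense of \cite{MST}. \citet[Section~2]{DFS} use it precisely to obtain two uniform variables that are ordered with a prescribed probability. The treatment of the means, by making utility very concave and then varying the size of the errors, is due to ET. Our contribution is to combine the two, which removes the longest part of the original proof. The combination also gives more: one agent can match any outcome of the two tests \emph{together} (Proposition~\ref{prop:joint}).

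Section~\ref{sec:prelim} states the result of ET, Section~\ref{sec:joint} states the extension, and Section~\ref{sec:implications} discusses what they imply. The proofs are in Section~\ref{sec:proofs}. The proof of the result of ET is all of Section~\ref{sec:pfmain} and nothing else.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of ET. The lottery $(x,p)$ pays $x$ with probability $p$, and nothing otherwise.

\subsection{Tasks}

Fix a prize $y>0$ and probabilities $p,r\in(0,1)$. In a \df{paired valuation task}, the agent reports amounts $m_{\AB}$ and $m_{\CD}$ with
\[
(m_{\AB},1)\sim(y,p)\quad\text{and}\quad(m_{\CD},r)\sim(y,rp).
\]
For an expected utility agent with CRRA utility $u(x)=x^\gamma$, $\gamma\in(0,1)$, both amounts equal $m^*=u^{-1}(p\,u(y))$ when there is no noise.

\subsection{Random valuations}

With noise, the agent reports $u^{-1}(u(m^*)+\ep)$, where the error $\ep$ depends on the question. Thus
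\begin{equation}\label{eq:model}
m_{\AB}=(p\,y^\gamma+\ep_{\AB})^{1/\gamma}\quad\text{and}\quad m_{\CD}=(p\,y^\gamma+\ep_{\CD})^{1/\gamma},
\end{equation}
where the errors must keep both bases nonnegative.\footnote{In their proof, ET write $\ep_{\CD}/r$ where we write $\ep_{\CD}$. To pass to that convention, multiply our $\ep_{\CD}$ by $r$. The constant $k$ in Assumption~2b becomes $k/r$, and both propositions below are unaffected.} The following restriction comes from MNOSS, and we keep its name.

\medskip
\noindent\textbf{Assumption 2b:} The error $\ep_{\AB}$ is symmetric about zero, and it has the same distribution as $k\,\ep_{\CD}$ for some $k>0$.

\subsection{Valuation tests}

The null hypothesis of the \df{mean test} is $\E[m_{\AB}]=\E[m_{\CD}]$. That of the \df{sign test} is $\Pr(m_{\AB}>m_{\CD})=1/2$. Assumption~2b implies neither.

\begin{proposition}[Echenique and Tserenjigmid]\label{prop:main}
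Let $y>0$, $p\in(1/2,1)$ and $r\in(0,1)$, and let valuations be given by~\eqref{eq:model}.
\begin{enumerate}
\item For every $(z_1,z_2)\in\Re^2_{++}$, there are $\gamma\in(0,1)$ and errors $(\ep_{\AB},\ep_{\CD})$ with
\[\E[m_{\AB}]=z_1\quad\text{and}\quad\E[m_{\CD}]=z_2.\]
\item For every $q\in(0,1)$ and every $\gamma\in(0,1)$, there are errors $(\ep_{\AB},\ep_{\CD})$ with
\[\Pr(m_{\AB}>m_{\CD})=q.\]
\end{enumerate}
In both statements the errors satisfy Assumption~2b, and each is symmetric about zero, with mean and median zero.
\end{proposition}

\begin{remark}
Our proof of statement 2 does not use $p>1/2$, but statement 1 needs it. Indeed, $W=p+y^{-\gamma}\ep_{\AB}$ is nonnegative and symmetric about $p$, so $W\le 2p$ almost surely. If $p\le 1/2$, then $W^{1/\gamma}\le W$, and hence $\E[m_{\AB}]=y\,\E[W^{1/\gamma}]\le p\,y$.
\end{remark}

\begin{remark}\label{rmk:indep}
Statement 1 involves only the marginals of the errors, so we may take them to be independent. With the uniform marginals in our proof, the joint density is then symmetric about the origin. So statement 1 also holds under the joint symmetry condition that ET call Assumption~3.
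\end{remark}

\section{The two tests together}\label{sec:joint}

Proposition~\ref{prop:main} treats each test separately, so the model might still restrict their joint outcome. One might also suspect that the result relies on singular distributions. The general framework of MNOSS (Assumption~1 in ET) calls for a continuous joint distribution with convex support. Proposition~\ref{prop:main} does not impose this, and neither the two-point errors of ET nor a fixed rotation has a joint density. Rotating by a random angle answers both concerns.

Call the errors \df{regular} if their support is a rectangle, they have a joint density that is positive almost everywhere on it, and each error is uniform on an interval centered at zero. Regular errors satisfy Assumption~2b.

\begin{proposition}\label{prop:joint}
Consider the setting of Proposition~\ref{prop:main}, and let $q\in(0,1)$.
\begin{enumerate}
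\item For every $\gamma\in(0,1)$, there are regular errors with $\Pr(m_{\AB}>m_{\CD})=q$.
\item Given $(z_1,z_2)\in\Re^2_{++}$, for every sufficiently small $\gamma>0$ there are regular errors with
\[
\E[m_{\AB}]=z_1,\quad \E[m_{\CD}]=z_2,\quad\text{and}\quad\Pr(m_{\AB}>m_{\CD})=q.
\]
\end{enumerate}
\end{proposition}

\section{Implications}\label{sec:implications}

First, the sign test can fail even when the two questions are equally noisy. In the construction of ET, the two valuations have different supports. In our proof of statement 2 they have the same distribution, so the null of the mean test holds exactly while the sign probability is arbitrary. Dependence between the errors is solely responsible.

Second, under Assumption~2b alone, with $p>1/2$ and $\gamma$ unrestricted, running both tests does not help. By Proposition~\ref{prop:joint}, every point of $\Re^2_{++}\times(0,1)$ is consistent with the model.

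Neither conclusion contradicts the positive results of MNOSS, who justify the mean test when noise is added directly to the valuations, and the sign test when the errors are jointly symmetric. The propositions show what is lost without such assumptions. They do not say that the required values of $\gamma$, or the required dependence, are empirically plausible.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:pfmain}

Let $X$ be uniform on $[-1,1)$. For $t\in(0,1)$, define its rotation (see Figure~\ref{fig:rotation}) by
\[
Y_t=\begin{cases}
X+2t & \text{if } X<1-2t,\\
X+2t-2 & \text{if } X\ge 1-2t.
\end{cases}
\]
The two branches are translations onto $[2t-1,1)$ and $[-1,2t-1)$, which partition $[-1,1)$. Moreover, $X>Y_t$ exactly on the second branch. Hence
\begin{equation}\label{eq:rotation}
Y_t\text{ is uniform on }[-1,1)\quad\text{and}\quad\Pr(X>Y_t)=t.
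\end{equation}
For $c_1,c_2\in(0,p)$, let $\ep_{\AB}=y^\gamma c_1X$ and $\ep_{\CD}=y^\gamma c_2Y_t$. These errors are uniform and centered at zero, and they satisfy Assumption~2b with $k=c_1/c_2$. The bases in~\eqref{eq:model} are positive, and
\begin{equation}\label{eq:valuations}
m_{\AB}=y\,(p+c_1X)^{1/\gamma},\qquad m_{\CD}=y\,(p+c_2Y_t)^{1/\gamma}.
\end{equation}

\smallskip
\noindent\textbf{Part 1.} For any $t$, the two means are $M(c_1)$ and $M(c_2)$, where $M(c)=y\,\E[(p+cX)^{1/\gamma}]$ is continuous on $[0,p]$. Since $p<1<2p$, as $\gamma\to0$ we have
\[
M(0)=y\,p^{1/\gamma}\to0\quad\text{and}\quad M(p)=\frac{y\,\gamma}{1+\gamma}\,(2p)^{1/\gamma}\to\infty.
\]
So, for all small $\gamma$, both $z_1$ and $z_2$ lie in $(M(0),M(p))$. The intermediate value theorem gives $c_1,c_2\in(0,p)$ with $M(c_1)=z_1$ and $M(c_2)=z_2$.

\smallskip
\noindent\textbf{Part 2.} Take $t=q$ and $c_1=c_2$. By~\eqref{eq:valuations}, $m_{\AB}>m_{\CD}$ if and only if $X>Y_q$. By~\eqref{eq:rotation}, this event has probability $q$. \qed

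\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.9]
\fill[gray!15] (0.4,-1) rectangle (1,1);
\draw (-1,-1) rectangle (1,1);
\draw[dashed,gray] (-1,-1) -- (1,1);
\draw[very thick,blue] (-1,-0.4) -- (0.4,1);
\draw[very thick,blue] (0.4,-1) -- (1,-0.4);
\node[below] at (-1,-1) {\footnotesize $-1$};
\node[below] at (0.4,-1) {\footnotesize $1-2t$};
\node[below] at (1,-1) {\footnotesize $1$};
\node[left] at (-1,-0.4) {\footnotesize $2t-1$};
\node[left] at (-1,1) {\footnotesize $1$};
\node[below] at (-0.3,-1.1) {\footnotesize $X$};
\node[left] at (-1.1,0.3) {\footnotesize $Y_t$};
\end{tikzpicture}
\caption{The rotation. Its graph is below the diagonal on the shaded strip, which has probability $t$.}
\label{fig:rotation}
\end{figure}

\subsection{Proof of Proposition~\ref{prop:joint}}

For $s\in(0,1)$, let $T$ be independent of $X$, with mean $s$ and a positive density $g$ on $(0,1)$. For example, take $g(t)=a\,t^{a-1}$ with $a=s/(1-s)$. Let $\mu_s$ be the distribution of $(X,Y_T)$.

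Conditioning on $T$ in~\eqref{eq:rotation} shows that both marginals of $\mu_s$ are uniform on $[-1,1)$, and that
\begin{equation}\label{eq:random}
\Pr(X>Y_T)=\E[T]=s.
\end{equation}
Given $X=x$, the map $t\mapsto Y_t$ is a piecewise affine bijection, with slope $2$, from $(0,1)$ onto $[-1,1)\setminus\{x\}$. So $\mu_s$ has density $\frac14\,g(\tau)>0$ at each $(x,v)\in[-1,1)^2$ with $x\ne v$, where $\tau$ is the fractional part of $(v-x)/2$.

Now replace $(X,Y_t)$ in Section~\ref{sec:pfmain} by a pair drawn from some $\mu_s$, or from a mixture of two such distributions. The resulting errors are regular, and the mean valuations are still $M(c_1)$ and $M(c_2)$.

\smallskip
\noindent\textbf{Part 1.} Use $\mu_q$ with $c_1=c_2$, and apply~\eqref{eq:random}.

\smallskip
\noindent\textbf{Part 2.} For each small $\gamma$, choose $c_1,c_2\in(0,p)$ with $M(c_i)=z_i$, as in Section~\ref{sec:pfmain}. We claim that both tend to $1-p$ as $\gamma\to0$. Fix $\delta\in(0,1)$, and let $c\in(0,p)$. If $p+c\le1-\delta$, then
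\[
M(c)\le y\,(1-\delta)^{1/\gamma}.
\]
If $p+c\ge1+\delta$, then $p+cX\ge1+\delta/2$ on the event $X\ge1-\delta/2$, which has probability $\delta/4$. So
\[
M(c)\ge \frac{y\,\delta}{4}\,(1+\delta/2)^{1/\gamma}.
\]
These bounds do not depend on $c$, and they tend to $0$ and $\infty$, respectively. Thus $|p+c_i-1|<\delta$ for all small $\gamma$, which proves the claim.

It follows that $c_1/c_2\to1$. Let $H_\gamma=\{(x,v):c_1x>c_2v\}$, which is the event $m_{\AB}>m_{\CD}$. Off the diagonal, the indicator of $H_\gamma$ converges to that of $\{x>v\}$. The diagonal is $\mu_s$-null, so bounded convergence and~\eqref{eq:random} give $\mu_s(H_\gamma)\to s$ for each $s$.

Finally, fix $0<s<q<s'<1$. For all small $\gamma$, we have $\mu_s(H_\gamma)<q<\mu_{s'}(H_\gamma)$, so some mixture of $\mu_s$ and $\mu_{s'}$ gives $H_\gamma$ probability exactly $q$. The corresponding errors are regular, and the mean valuations are $z_1$ and $z_2$. \qed

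\end{document}
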